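# A short proof of key–omniscience duality for tree sources with a linear wiretapper

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vippathalla, Chan, Kashyap and Zhou determined the wiretap secret key capacity and the minimum leakage rate for omniscience of a tree-PIN source with a linear wiretapper. We give a short proof that uses only dimension counting and basic entropy inequalities. We greedily enlarge the wiretapper's subspace, and each user announces everything it knows in the enlarged subspace. A single inequality gives both converses. The proof covers every finite linear source that is Markov on a tree, so it also yields their two-user theorem.

## 1. Introduction

### The model

In a *finite linear source*, a row vector $X$ is uniform on $\mathbb F_q^N$. Each user $i\in V$, where $|V|\ge2$, observes $Z_i=XM_i$, and a wiretapper observes $Z_w=XM_w$. Write $Z_V=(Z_i)_{i\in V}$. Given $n$ independent samples, the users hold an interactive public discussion with transcript $F$. They may use independent private randomness. Logarithms are to base 2.

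* The *wiretap secret key capacity* $C_W$ is the supremum of $\liminf \frac1n\log|\mathcal K|$ over schemes in which all users output a key $K\in\mathcal K$ with probability tending to 1, and $\log|\mathcal K|-H(K\mid F,Z_w^n)\to0$.
* The *minimum leakage rate for omniscience* $R_L$ is the infimum of $\limsup\frac1n I(F;Z_V^n\mid Z_w^n)$ over schemes in which all users output $Z_V^n$ with probability tending to 1.

In a *tree-PIN source*, the users are the vertices of a tree $(V,E)$. The coordinates of $X$ are partitioned into blocks $Y_e$ of lengths $n_e\ge0$, one for each edge. Each user observes the blocks on its incident edges. The matrix $M_w$ is arbitrary, of rank $n_w$.

We write $\operatorname{mcf}$ for the maximal common function of two random variables. It is the variable of largest entropy that is a function of each, and it is unique up to relabelling.

**Theorem 1** ([1, Theorem 4]; also [2]). *For a tree-PIN source with a linear wiretapper,*
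$$
C_W=\min_{e\in E}H\bigl(Y_e\mid \operatorname{mcf}(Y_e,Z_w)\bigr),\qquad
R_L=\Bigl(\sum_{e\in E}n_e-n_w\Bigr)\log q-C_W .
$$
*One linear non-interactive scheme achieves both.*

### Previous work

Csiszár and Narayan [5] established the duality between key agreement and omniscience when the wiretapper has no side information. Poostindouz and Safavi-Naini [6] found $C_W$ for trees whose edges are wiretapped through independent channels. Two-user linear sources were settled in [4] and [1, Theorem 3].

The proof of Theorem 1 in [1, 2], which is the simplest I know of, has five parts:

1. The bound $R_L\ge H(Z_V\mid Z_w)-C_W$, proved by Slepian–Wolf coding and the balanced coloring lemma.
2. The capacity formula of [5] for Markov trees.
3. An iterative reduction to "irreducible" sources, with simulation arguments showing that $C_W$ and $R_L$ are preserved.
4. A matrix template for the messages, developed in turn for paths, trees and unequal block lengths.
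5. The Schwartz–Zippel lemma, with three supporting lemmas to show that a product of determinants is a nonzero polynomial.

The same authors later found $C_W$ for minimally connected hypergraphs, and showed that a blocklength logarithmic in the number of edges suffices for a positive key rate [3]. I know [3] only through its abstract, so the comparison of proofs here is with [1, 2].

### What is new

The proof below uses none of these five parts and has no case distinctions. It keeps two ideas from [1]: treating a block of samples as one sample over an extension field, and aligning the discussion with the wiretapper's observation. The simplification comes from choosing *the wiretapper's final knowledge* first. The messages are then determined, and there are no coefficients to solve for.

The argument uses only two properties of the source, so we state the result in those terms.

**Theorem 2.** *Consider a finite linear source and a tree $(V,E)$ on its users. Suppose each edge $e$ carries a variable $Y_e$ such that*

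* **(A)** *$Y_e$ is a linear function of $Z_i$ for each endpoint $i$ of $e$;*
* **(B)** *the users' observations on the two sides of $e$ are conditionally independent given $Y_e$.*

*Put $c=\min_e H(Y_e\mid Z_w)$. Then*
$$C_W=c,\qquad R_L=H(Z_V\mid Z_w)-c.$$
*For every $n\ge1$ with $q^n\ge|E|$, one deterministic linear non-interactive scheme on $n$ samples attains both values, with zero error and perfect secrecy.*

Sections 2 and 3 contain the whole proof of Theorems 1 and 2. Section 4 derives the two-user and rate-constrained theorems of [1]. Section 5 shows that linear discussion is not optimal for all finite linear sources, which answers a question in [1].

## 2. Theorem 2 implies Theorem 1

Let $X$ be uniform on $\mathbb F^N$, for a finite field $\mathbb F$. For a subspace $A$ of column vectors, let $X_A$ list the values $Xa$ as $a$ runs over a basis of $A$. Then $X_A$ is uniform with entropy $\dim A\cdot\log|\mathbb F|$, and the pair $(X_A,X_B)$ is equivalent to $X_{A+B}$. Hence $I(X_A;X_B)=H(X_{A\cap B})$.

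No common function has entropy above the mutual information. So $\operatorname{mcf}(X_A,X_B)=X_{A\cap B}$, and
$$
H\bigl(X_A\mid\operatorname{mcf}(X_A,X_B)\bigr)=H(X_A\mid X_B)=\bigl(\dim(A+B)-\dim B\bigr)\log|\mathbb F|. \tag{1}
$$

A tree-PIN source satisfies (A) by definition. It satisfies (B) because the blocks are independent and $Y_e$ is the only block seen on both sides of $e$. Also $H(Z_V\mid Z_w)=(\sum_e n_e-n_w)\log q$. By (1), Theorem 1 is therefore a special case of Theorem 2.

## 3. Proof of Theorem 2

### 3.1 The scheme

Let $Q=q^n\ge|E|$, and fix a basis $\beta_1,\dots,\beta_n$ of $\mathbb F_Q$ over $\mathbb F_q$. Pack the samples $X^{(1)},\dots,X^{(n)}$ into $\mathbf X=\sum_j\beta_jX^{(j)}$, which is uniform on $\mathbb F_Q^N$. For any matrix $M$ over $\mathbb F_q$, the vector $\mathbf XM$ packs the $n$ samples of $XM$, and $M$ has the same rank over both fields.

Let $U=\mathbb F_Q^N$. Let $U_i$, $U_e$ and $W$ be the column spans in $U$ of the matrices defining $Z_i$, $Y_e$ and $Z_w$. By (A), $U_e\subseteq U_i$ whenever $i$ is an endpoint of $e$. By (1), $c=s\log q$, where
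$$s=\min_e\dim(W+U_e)-\dim W.$$

**Step 1: enlarge the wiretapper's subspace.** We find a subspace $D$ with
$$
W\subseteq D,\qquad \dim D=N-s,\qquad D+U_e=U\ \text{ for every } e. \tag{2}
$$
Start with $D=W$. While some of the spaces $D+U_e$ are proper subspaces of $U$, adjoin to $D$ a vector lying outside all the proper ones. Such a vector exists, because together they contain at most $|E|(Q^{N-1}-1)<Q^N-1$ nonzero vectors. (This way of choosing vectors is familiar from linear network coding [7].)

Each step raises by one the dimension of $D$ and of every proper $D+U_e$. The smallest $D+U_e$ starts with dimension $\dim W+s$. So the process stops after exactly $N-\dim W-s$ steps, and (2) holds.

**Step 2: each user $i$ announces $\mathbf X_{D\cap U_i}$.** This discussion is linear and non-interactive. If $i$ is an endpoint of $e$, then
$$
U_i=U_e+(D\cap U_i). \tag{3}
$$
Indeed, by (2) any $u\in U_i$ equals $a+d$ with $a\in U_e$ and $d\in D$, and then $d=u-a\in U_i$.

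By (3), anyone who knows $Y_e^n$ and hears the discussion learns the observations of both endpoints of $e$. These include $Y_f^n$ for every edge $f$ adjacent to $e$. Each user starts with at least one edge and the tree is connected, so every user recovers $Z_V^n$.

**Step 3: the key is a complement of $D$.** Fix any edge $e$. By (2), there is a subspace $S_e\subseteq U_e$ of dimension $s$ with $U=D\oplus S_e$. Put $K=\mathbf X_{S_e}$. It is a function of $Z_V^n$, so every user knows it. It is uniform, with entropy $s\log Q=nc$. It is independent of $\mathbf X_D$, which determines both $F$ and $Z_w^n$.

Thus $K$ is a perfectly secret key of rate $c$. Moreover $H(Z_V^n\mid F,Z_w^n)\ge H(K\mid F,Z_w^n)=nc$, so
$$\tfrac1n I(F;Z_V^n\mid Z_w^n)\le H(Z_V\mid Z_w)-c.$$

### 3.2 The converse

We give the wiretapper one edge variable and account for its entropy. This device is due to Renner and Wolf [8]; see also [9]. That discussion preserves independence is classical [10, 11], and we include the reason.

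Consider any protocol after which, with probability at least $1-\varepsilon$, all users output the same variable $L\in\mathcal L$. We may assume that all outputs lie in $\mathcal L$. Fix an edge $e$. Let $O_1$ and $O_2$ collect the observations and private randomness on its two sides. By (B), they are independent given $Y_e^n$.

The event $F=f$ says that each speaker, given the earlier messages in $f$, would send the next message in $f$. It is therefore the intersection of an event about $O_1$ and an event about $O_2$. Conditioning on such an event preserves independence, so $O_1$ and $O_2$ are independent given $(F,Y_e^n)$.

The outputs $L_1,L_2$ of the two endpoints of $e$ are then also independent given $(F,Y_e^n)$. Using this and Fano's inequality,
$$
\begin{aligned}
H(L\mid F,Y_e^n)&\le H(L\mid L_1)+H(L_1\mid F,Y_e^n)\\
&= H(L\mid L_1)+H(L_1\mid L_2,F,Y_e^n)\ \le\ 2+2\varepsilon\log|\mathcal L| .
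\end{aligned}\tag{4}
$$
Choosing $e$ with $H(Y_e\mid Z_w)=c$, we get
$$
H(L\mid F,Z_w^n)\le H(Y_e^n\mid Z_w^n)+H(L\mid F,Y_e^n)\le nc+2+2\varepsilon\log|\mathcal L|. \tag{5}
$$

For key agreement, take $L=K$. The secrecy condition and (5) give $(1-2\varepsilon)\log|\mathcal K|\le nc+2+o(1)$ with $\varepsilon\to0$. Hence $C_W\le c$.

For omniscience, take $L=Z_V^n$, so that $\log|\mathcal L|=O(n)$. Then (5) gives
$$I(F;Z_V^n\mid Z_w^n)\ge nH(Z_V\mid Z_w)-nc-o(n).$$
Hence $R_L\ge H(Z_V\mid Z_w)-c$. This proves Theorems 2 and 1. ∎

**Example.** The motivating example of [1] is a path with edge bits $X_a,X_b,X_c$ and $Z_w=X_a+X_b+X_c$. Take $n=2$ and $\mathbb F_4=\{0,1,\omega,\omega^2\}$. The plane $D=\{u:u_a+\omega u_b+\omega^2u_c=0\}$ satisfies (2). The two inner users announce $\omega\mathbf X_a+\mathbf X_b$ and $\omega\mathbf X_b+\mathbf X_c$, and the key is $\mathbf X_a$.

## 4. Two further theorems of [1]

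### Markov trees and two users

Suppose the users' observations in a finite linear source are Markov on a tree. Thus, for each edge $e=ij$ with sides $A\ni i$ and $B\ni j$, the chain $Z_A-Z_i-Z_j-Z_B$ is Markov. Put $Y_e=\operatorname{mcf}(Z_i,Z_j)$. By Section 2, (A) holds and
$$I(Z_A;Z_B\mid Y_e)=I(Z_A;Z_B)-H(Y_e)=I(Z_i;Z_j)-H(Y_e)=0.$$
So Theorem 2 applies. This includes every two-user linear source, with $n=1$.

**Corollary 3** ([1, Theorem 3]). *For a two-user finite linear source, let $G_i=\operatorname{mcf}(Z_i,Z_w)$, and let $G$ be $G_1$, $G_2$ or $(G_1,G_2)$. Then $C_W=I(Z_1;Z_2\mid G)$ and $R_L=H(Z_1,Z_2\mid Z_w)-C_W$.*

*Proof.* Let $Y=\operatorname{mcf}(Z_1,Z_2)$. By Theorem 2, it suffices to show that $I(Z_1;Z_2\mid G)=H(Y\mid Z_w)$.

The variables $Z_1,Z_2$ are independent given $Y$. Fixing $G$ imposes separate conditions on them, so they remain independent given $(Y,G)$. Hence $I(Z_1;Z_2\mid G)=H(Y\mid G)$.

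Now $G$ is a function of $Z_w$, and it determines $X_{U_1\cap U_2\cap W}=\operatorname{mcf}(Y,Z_w)$. So $H(Y\mid G)$ lies between $H(Y\mid Z_w)$ and $H(Y\mid\operatorname{mcf}(Y,Z_w))$, which are equal by (1). ∎

### Limited discussion

Let $C_W(R)$ be the key capacity when the transcript alphabet $\mathcal F$ must satisfy $\limsup\frac1n\log|\mathcal F|<R$.

**Corollary 4** ([1, Theorem 6]). *For a tree-PIN source with a linear wiretapper and $R>0$,*
$$C_W(R)=\min\{R/(|E|-1),\ C_W\},$$
*where $R/0=\infty$.*

*Proof.* Choose $S_e$ as in Step 3 for every edge. Order the edges so that each edge $f$ after the first meets an earlier edge $e$, and fix one such $e$ for each $f$. Their common endpoint announces $\mathbf X_P$, where $P=D\cap(S_e+S_f)$. Nothing else is sent.

As in (3), $S_e+S_f=S_e\oplus P=S_f\oplus P$. So this message has at most $s$ symbols of $\mathbb F_Q$, and given it, $\mathbf X_{S_e}$ and $\mathbf X_{S_f}$ determine each other. All users therefore learn the key on the first edge. It is secret because all messages are functions of $\mathbf X_D$. This gives key rate $c$ at discussion rate at most $(|E|-1)c$. Running the scheme on a fraction of the samples proves the lower bound.

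The upper bound $R/(|E|-1)$ is due to [12], and it also follows from (4). Since $\log|\mathcal K|=O(n)$ by Section 3.2, (4) gives $H(K\mid F,Y_e^n)=o(n)$ for every $e$. The blocks $Y_e^n$ are independent, so
$$
|E|\,H(K\mid F)-o(n)\le\sum_e I(K,F;Y_e^n)\le I(K,F;X^n)\le H(F)+H(K\mid F).
$$
Secrecy gives $H(K\mid F)\ge\log|\mathcal K|-o(1)$. Hence $(|E|-1)\log|\mathcal K|\le\log|\mathcal F|+o(n)$. ∎

## 5. Linear discussion can fail beyond trees

Following [1], call a discussion *linear* if each message is a linear function of the speaker's observations and the earlier messages. The introduction of [1] asks whether linear discussion achieves $C_W$ for every finite linear source. It does not, so the last assertion of Theorem 1 cannot extend to all such sources.

**Proposition 5.** *Let $(Z_1,Z_2,Z_3)$ be uniform on the solutions of $Z_1+Z_2+Z_3=0$ over $\mathbb F_3$, and let $Z_w=Z_1-Z_2$. Then $C_W\ge2/9$, but every key agreement scheme with linear discussion has rate zero.*

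*Proof.* For the lower bound we publicly select samples, in the spirit of Maurer [10]. For each sample, each user announces whether its symbol lies in $\{0,1\}$. All three say yes exactly when the sample is $(0,0,0)$ or $(1,1,1)$, which has probability $2/9$. In both cases $Z_w=0$. So the selected samples give common bits that are independent and uniform given $(F,Z_w^n)$.

Use the first $\lfloor(2/9-\delta)n\rfloor$ of these bits as the key, and a fixed string if there are too few. The latter event has exponentially small probability, so the secrecy condition holds. Now let $\delta\to0$.

Next consider a linear discussion with key error probability $\varepsilon$. After subtracting the contributions of earlier messages, the transcript is equivalent to $(Z_i^nA_i)_{i=1}^3$ for some matrices $A_i$. Let $t$ be uniform on $\{t\in\mathbb F_3^n:tA_i=0\text{ for all }i\}$, independent of everything else. Put
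$$Z=(Z_1^n,Z_2^n,Z_3^n),\qquad Z'=Z+(t,-t,0),\qquad Z''=Z+(t,t,t).$$
All three have the source distribution and give the same transcript. Given $Z$, the value $Z''$ is uniform on the source values consistent with $(F,Z_w^n)$. So the wiretapper can sample $Z''$ and run user 1's decoder on it, with fresh private randomness.

User 1 has the same view under $Z''$ and $Z'$. Under $Z'$, users 1 and 3 agree except with probability $\varepsilon$. User 3 has the same view under $Z'$ and $Z$, and under $Z$ outputs $K$ except with probability $\varepsilon$. So the wiretapper guesses $K$ with probability at least $1-2\varepsilon$.

Fano's inequality gives $H(K\mid F,Z_w^n)\le1+2\varepsilon\log|\mathcal K|$. The secrecy condition then forces $\log|\mathcal K|=O(1)$. ∎

Proposition 5 does not decide the conjecture of [1] that $R_L=H(Z_V\mid Z_w)-C_W$ for all finite linear sources. It shows that linear schemes alone cannot prove it.
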